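\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb Q}}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Global dynamics of Fisher's infinitesimal model on a multi-peak landscape; a genealogical approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a sexual population under selection and competition, with inheritance given by Fisher's infinitesimal model. The trait has any dimension, the mortality rate has any number of wells, and the initial datum is an arbitrary measure. We prove that, when the segregational variance is small, the population either dies out or converges exponentially fast to one of finitely many nearly Gaussian equilibria. We also derive Lande's equation without assuming that the initial datum is concentrated. In dimension one we describe the trait distribution of declining populations as well. This reveals a second family of steady profiles, which concentrate at points that are not critical for the mortality, and we prove that they are all linearly unstable. The main tool is the ancestral line of a typical individual, for which we combine a martingale property, an entropy inequality and a Harnack inequality.
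\end{abstract}

\noindent{\em 2020 M.S.C.:} 35B40, 35Q92, 92D15, 47G20, 60J76.

\section{Introduction}

\subsection{Model and question}

This article is concerned with the long time behavior of the solutions of
\begin{equation}\label{eq:n}
\partial_t n=\frac{T_\e[n]}{\rho}-\big(m_0+m(x)+\rho\big)n,\qquad \rho(t)=\int_{\R^d}n(t,dx),
\end{equation}
where $T_\e[n]=T_\e[n,n]$ and
\[
T_\e[f,g](x)=\iint\Gamma_\e\Big(x-\frac{y+y'}2\Big)f(dy)\,g(dy'),\qquad
\Gamma_\e(x)=\frac{e^{-|x|^2/\e^2}}{(\pi\e^2)^{d/2}},\qquad \Gamma_0=\delta_0 .
\]
The measure $n(t)$ is the distribution of a trait $x\in\R^d$ in a sexual population. A newborn receives the average of the traits of its parents, plus a Gaussian deviation of size $\e$. This is the infinitesimal model of Fisher \cite{F,BEV}. The intrinsic mortality is the sum of its least value $m_0>0$ and of a part $m\ge0$ which depends on the trait. The birth rate and the strength of competition have been scaled to $1$.

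For small $\e$, nearly Gaussian steady states exist near suitable critical points of $m$, and the solutions which start close to a narrow Gaussian are well understood \cite{CGP,P,GHM,HM}. We ask what happens to all the other solutions when $m$ has several wells. Can a population remain spread over several wells, or oscillate between them forever?

\subsection{Biological motivation}

Much of quantitative genetics assumes that the trait is normally distributed in the population, and that its mean climbs the fitness landscape according to Lande's equation \cite{L}. The infinitesimal model only gives normality within a family, and the step from families to the population needs a justification \cite{T}. This step is most doubtful on a landscape with several peaks, where selection removes intermediate individuals and random mating recreates them. We show that mating prevails, however deep the valleys are, once the segregational variance is small enough.

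\subsection{Expected shape of solutions}

The \emph{profile} $q=n/\rho$ and the size $\rho$ solve
\begin{align}
\partial_tq&=T_\e[q]-(1+m-\bar m)\,q,\qquad \bar m(t)=\int m\,dq_t,\label{eq:q}\\
\dot\rho&=\rho\,(1-m_0-\bar m-\rho).\label{eq:rho}
\end{align}
Here is the heuristic picture. Suppose that $m$ has its minimum value $0$ at the origin, and that $q$ is close to a Dirac mass $\delta_z$. Mating brings $q$ close to a Gaussian of variance $\e^2$, and selection moves $z$ with velocity $-\e^2\nabla m(z)$. Meanwhile, the proportion of individuals near the origin changes at the rate $m(z)-1$. If $m(z)<1$ they disappear and the gradient descent goes on. If $m(z)>1$ they invade. If $m(z)=1$, a small group can persist at the origin, and its offspring pull $z$ towards the origin. This pull may balance the selection gradient when the two point in opposite directions.

Nothing in this picture explains why $q$ should ever come close to a Dirac mass. When $m$ has several wells, the variance can increase and the moment equations are not closed. This is the main difficulty.

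\subsection{Assumptions and notations}

We always assume that $m\in C^\infty(\R^d)$ is nonnegative and that
\begin{equation}\label{H1}\tag{H1}
c|x|^2-C\le m(x)\le C(1+|x|)^\ell,\qquad |D^jm|\le C_j(1+m)\quad\text{for all }j\ge1,
\end{equation}
with positive constants. The main results also use
\begin{equation}\label{H2}\tag{H2}
m(0)=0,\quad\text{and all critical points of $m$ are nondegenerate.}
\end{equation}
There may be several global minima. A point $z$ is \emph{admissible} if $m(z)<1$, and $\mathcal C$ is the finite set of admissible critical points. For the finer results we add
\begin{equation}\label{H3}\tag{H3}
d=1,\qquad m(x)>0\ \text{ for }x\ne0,\qquad 1\text{ is not a critical value of }m.
\end{equation}
Under \eqref{H3}, we call \emph{gate} a point $b$ such that
\[
m(b)=1\qquad\text{and}\qquad b\,m'(b)<0 .
\]
Each component of $\{m<1\}$ which does not contain the origin has one gate, namely the endpoint facing the origin.

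We take $0\le\e\le1$. Solutions are nonnegative measures; the Cauchy theory is recalled in Appendix \ref{app}. We write $G_\e=\Gamma_{\sqrt2\e}$, $G=G_1$, $B_R=\{|x|\le R\}$ and
\[
I(s,t)=\int_s^t(\bar m(u)-1)\,du .
\]
A weakly closed set of probability measures is \emph{tame} if every moment is bounded on it. A tame set is compact for the Wasserstein distance $W_1$, and all moments are continuous on it. The constants $c,C$ may change from line to line and do not depend on $\e$.

\subsection{Main results}

Our first result gives the long time behavior of every solution of \eqref{eq:n}.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H2}. There exists $\e_0>0$, depending only on $m$ and $m_0$, such that the following holds for $0<\e\le\e_0$.

(i) For each $z\in\mathcal C$, equation \eqref{eq:q} has a steady solution $\bar q_{\e,z}$ with
$\|\bar q_{\e,z}-G_\e(\cdot-z)\|_{L^1}\le C\e$.
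It is linearly stable if $z$ is a local minimum of $m$, and linearly unstable otherwise.

(ii) Let $n(0)$ be any nonzero finite nonnegative measure. Then either $\rho(t)\to0$, or there is $z\in\mathcal C$ such that
\[
n(t)\longrightarrow\Big(1-m_0-\int m\,d\bar q_{\e,z}\Big)\,\bar q_{\e,z}\qquad\text{as }t\to\infty,
\]
exponentially fast in total variation.
\end{theorem}

Item (i) is a version of the local results of \cite{CGP,HM}, and the point of the theorem is item (ii). It shows that \eqref{eq:n} has no other nonzero equilibrium, no cycle and no chaotic solution. Linear stability means that all perturbations with zero mass and finite moments decay exponentially under the linearized equation, in a weighted total variation norm. Linear instability means that one of them grows exponentially.

The same method gives the small variance limit for initial data which are not concentrated.

\begin{theorem}\label{thm:lande}
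Assume \eqref{H1}--\eqref{H2}. Fix an initial measure and let $n_\e$, $0\le\e\le1$, be the corresponding solutions of \eqref{eq:n}. If the mass of $n_0(t)$ does not tend to $0$, then $n_0(t)$ converges weakly to a positive multiple of a Dirac mass $\delta_{z_\infty}$. In that case, for every $\tau>0$,
\[
n_\e(\tau/\e^2)\rightharpoonup\big(1-m_0-m(Z(\tau))\big)\,\delta_{Z(\tau)}\qquad\text{as }\e\to0,
\]
where $Z$ solves Lande's equation $\dot Z=-\nabla m(Z)$ with $Z(0)=z_\infty$.
\end{theorem}

Equation \eqref{eq:q} remains meaningful when the population declines, and it is the equation studied in \cite{HM}. In dimension one we describe all its solutions. A new alternative appears.

\begin{theorem}\label{thm:profile}
Assume \eqref{H1}--\eqref{H3} and let $\eta>0$. There exists $\e_0>0$, depending only on $m$ and $\eta$, such that for $0<\e\le\e_0$ every solution of \eqref{eq:q} satisfies one of the following:

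(a) $q_t$ converges exponentially fast to $\bar q_{\e,z}$ for some $z\in\mathcal C$;

(b) there is a gate $b$ such that $W_1(q_t,\delta_b)\le\eta$ for all large $t$.
\end{theorem}

The second alternative does occur, at every gate.

\begin{theorem}\label{thm:gates}
Assume \eqref{H1}--\eqref{H3}. For small $\e>0$, the steady solutions of \eqref{eq:q} are the profiles $\bar q_{\e,z}$, $z\in\mathcal C$, together with a nonempty set of profiles for each gate $b$. Uniformly as $\e\to0$, each profile $q$ in this set has mean $b+O(\e^2)$ and variance $O(\e^2)$, and it satisfies
\begin{equation}\label{eq:mass}
q(B_{|b|/8})\sim\e^2\,\frac{|m'(b)|}{|b|}\prod_{j\ge1}m\big((1-2^{-j})b\big).
\end{equation}
The linearization of \eqref{eq:q} at $q$ has a real eigenvalue $\e|m'(b)|+O(\e^2)$. In particular, the linearly stable steady profiles are exactly the $\bar q_{\e,z}$ for which $z$ is a local minimum.
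\end{theorem}

Steady profiles can thus concentrate at points where $m'\neq0$, and under \eqref{H3} they are all concentrated. Hillairet and Mirrahimi \cite[Section 1.6]{HM} predicted non-concentrated steady profiles for a symmetric double well with a high barrier. These do exist, so the uniqueness of the global minimum cannot be removed from \eqref{H3}.

\begin{proposition}\label{prop:even}
Let $d=1$, and let $m$ be even and satisfy \eqref{H1} and $m(0)>1+\min m$. For each $\e\in(0,1]$, equation \eqref{eq:q} has an even steady solution whose variance is bounded below by a positive constant independent of $\e$.
\end{proposition}

Some questions remain open. We do not prove that a gate carries only one steady profile, nor that the solutions in case (b) converge. We do not prove the instability of the profiles of Proposition \ref{prop:even}, which is also expected in \cite{HM}. The thresholds $\e_0$ come from compactness and are not explicit.

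\subsection{State of the art}

Steady states were obtained by a fixed point argument in \cite{BCGL}. Calvez, Garnier and Patout \cite{CGP} constructed nearly Gaussian ones at admissible local extrema, in any dimension, and proved their local uniqueness. Patout \cite{P} and Guerand, Hillairet and Mirrahimi \cite{GHM} derived Lande's equation for initial data concentrated at the scale $\e$. Our starting point is the work of Hillairet and Mirrahimi \cite{HM}. In dimension one, they prove local existence, uniqueness and stability by a Hermite expansion, and they obtain a concentration result for steady profiles when there is only one admissible extremum. For $\e=0$, Frouvelle and Taing \cite{FT} proved the local stability of $\delta_z$ when $m(z)<1/2$ and asked what happens above this value. Under our assumptions, Proposition \ref{prop:trap} extends this stability to $m(z)<1$. Raoul \cite{R} proved local convergence results for weak selection on fecundity. For non-overlapping generations, convergence is known for any variance when selection is quadratic \cite{CLP} or, with a restriction on the initial datum, strongly convex \cite{CPS,KMP}. To our knowledge, no earlier result covers arbitrary initial data on a landscape with several admissible wells.

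Several of our tools have a history. The ancestral distribution and its link with entropy come from the theory of linear mutation--selection models \cite{HRWB,BG}. Ancestral lines in asexual populations with a continuous trait are studied in \cite{FGP,CHMT}. What we add is the use of the symmetry between the two parents, together with a Harnack inequality for the reproductive value. In the local analysis, the dissipation of high moments is taken from \cite{GHM,FT} and the Fourier distance from kinetic theory \cite{GTW,FT}. The infinite product of Section \ref{sec:local} is a dual counterpart of the dyadic series in \cite{CGP}. The separation of the slow translation mode from the other modes follows \cite{HM}, and the fixed point argument for Proposition \ref{prop:even} is in the spirit of \cite{BCGL}.

\subsection{Plan of the article}

Section \ref{sec:line} introduces the ancestral line. Section \ref{sec:conc} contains the main estimate, which forces solutions to come close to a Dirac mass. Section \ref{sec:local} follows them from there on. Theorems \ref{thm:main} and \ref{thm:lande} are proved in Section \ref{sec:main}, Theorem \ref{thm:profile} in Section \ref{sec:profile}, and the results on steady profiles in Section \ref{sec:steady}.

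\section{The ancestral-line framework}\label{sec:line}

Unless otherwise stated, this section and the next one use only \eqref{H1}. A solution of \eqref{eq:q} satisfies, for $s\le t$,
\begin{equation}\label{eq:duhamel}
q_t=e^{I(s,t)-(t-s)m}\,q_s+\int_s^te^{I(u,t)-(t-u)m}\,T_\e[q_u]\,du .
\end{equation}

\subsection{The ancestral line and two inequalities}

Fix a solution and a time interval $[0,L]$. Under a probability $\mathbb P$, let $X_0$ have law $q_0$, and let $(t_j,Y'_j,\xi_j)_j$ be an independent Poisson process with intensity $dt\,q_t(dy')\,\Gamma_\e(d\xi)$. The process $X$ is constant between the times $t_j$, and
\[
X_{t_j}=\frac{Y_j+Y_j'}2+\xi_j,\qquad\text{where }Y_j:=X_{t_j-}.
\]
We call $t_j$ a birth and $Y_j,Y'_j$ the parents. The number of births in $(s,t]$ is denoted by $N(s,t)$. Set
\[
\mathcal Z_t=\exp\int_0^t\big(\bar m(u)-m(X_u)\big)\,du ,
\]
which is bounded. Splitting according to the last birth, we see that the measures $\tilde q_t=\E[\mathcal Z_t\delta_{X_t}]$ satisfy \eqref{eq:duhamel} with $s=0$ and with $T_\e[\tilde q_u,q_u]$ in place of $T_\e[q_u]$. Gronwall's lemma gives $\tilde q=q$. Hence $\mathbb Q=\mathcal Z_L\mathbb P$ is a probability, under which $X_L$ has law $q_L$. It is the law of the ancestral line of an individual sampled at time $L$. The \emph{ancestral distribution} and the \emph{reproductive value} are
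\[
\pi=\frac1L\int_0^L\EQ[\delta_{X_t}]\,dt,\qquad
\phi_t(x)=\E\big[\mathcal Z_L/\mathcal Z_t\,\big|\,X_t=x\big],
\]
where conditioning on $X_t=x$ means that the process is started from $x$ at time $t$.

The Markov property and the compensation formula for Poisson processes give, for $f\ge0$,
\begin{equation}\label{eq:palm}
\EQ\sum_jf(t_j,Y_j,Y_j',\xi_j)=\int_0^L\!\!\iiint f\,\phi_t\Big(\frac{y+y'}2+\xi\Big)\,q_t(dy)\,q_t(dy')\,\Gamma_\e(d\xi)\,dt .
\end{equation}
Therefore \emph{the two parents can be exchanged} in such a sum. This remains true if the sum is multiplied by a bounded function $F(X_L)$, since $\phi_t$ is then replaced by $\E[F(X_L)\mathcal Z_L/\mathcal Z_t\,|\,X_t=\cdot\,]$.

\begin{lemma}[Entropy inequality]
For every bounded measurable $f(t,y,y',\xi)$,
\begin{multline}\label{eq:entropy}
\EQ\sum_jf(t_j,Y_j,Y'_j,\xi_j)+L\int m\,d\pi\\
\le I(0,L)+\EQ\int_0^L\!\!\iint e^{f(t,X_t,y',\xi)}\,q_t(dy')\,\Gamma_\e(d\xi)\,dt .
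\end{multline}
In particular,
\begin{equation}\label{eq:mpi}
\int m\,d\pi\le1+\frac{I(0,L)}L .
\end{equation}
\end{lemma}

\begin{proof}
The exponential martingale
\[
\mathcal E=\exp\Big(\sum_jf-\int_0^L\!\!\iint(e^f-1)\,dq_t\,d\Gamma_\e\,dt\Big)
\]
has mean $1$ under $\mathbb P$. Jensen's inequality gives $\EQ\log(\mathcal E/\mathcal Z_L)\le0$, which is \eqref{eq:entropy}. The choice $f=0$ gives \eqref{eq:mpi}.
\end{proof}

The next lemma expresses that $X$, read backward in time, is almost a martingale on intervals shorter than $\e^{-2}$.

\begin{lemma}\label{lem:convex}
If $\chi\in C^2(\R^d)$ is convex, with bounded first and second derivatives, then
\begin{equation}\label{eq:convex}
\int\chi\,dq_L\le\int\chi\,d\pi+C_\chi\,\e^2\big(1+2L+I(0,L)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[0,L]$, convexity gives
\[
\chi(X_L)-\chi(X_s)\le\nabla\chi(X_L)\cdot\sum_{t_j>s}\Big(\frac{Y_j'-Y_j}2+\xi_j\Big).
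\]
The sum is integrable under $\mathbb Q$ by \eqref{eq:palm}, because $\phi$ is bounded and $\bar m$ is integrable. The terms $Y'_j-Y_j$ have total expectation zero, by exchange of the parents. For the other terms we integrate by parts in $\xi_j$ under $\mathbb P$. Since $\partial X_t/\partial\xi_j=2^{-N(t_j,t)}\mathrm{Id}$ for $t\ge t_j$, their expectation is
\[
\frac{\e^2}2\,\EQ\sum_{t_j>s}\Big(2^{-N(t_j,L)}\Delta\chi(X_L)-\nabla\chi(X_L)\cdot\int_{t_j}^L2^{-N(t_j,t)}\nabla m(X_t)\,dt\Big).
\]
We have
\begin{equation}\label{eq:geom}
\sum_{t_j\le t}2^{-N(t_j,t)}\le2 .
\end{equation}
By \eqref{H1} and \eqref{eq:mpi}, the expectation is thus at most $C_\chi\e^2(1+2L+I(0,L))$. It remains to average over $s$.
\end{proof}

From now on we write $\chi_0(x)=\sqrt{1+|x|^2}$.

\subsection{A priori bounds}

\begin{lemma}\label{lem:growth}
Let $s\le t$ and $a=q_s(B_R)>0$. Then
\begin{equation}\label{eq:growth1}
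I(s,t)\le(t-s)\max_{B_R}m+\log(1/a).
\end{equation}
If moreover $m(0)=0$ and $\e>0$, then
\begin{equation}\label{eq:growth2}
I(s,t)\le4R^2\e^{-2}+2\log(1/a)+d\log(1+t-s)+C_R .
\end{equation}
\end{lemma}

\begin{proof}
The first term in \eqref{eq:duhamel} has mass at most $1$. This gives \eqref{eq:growth1}, and also \eqref{eq:growth2} when $t\le s+1$. For $u\in[s,s+1]$, the same term gives $q_u(B_R)\ge c_Ra\,e^{I(s,u)}$. Since $I(s,u)\ge-1$, we get
\[
T_\e[q_u]\ge c_R\,a^2e^{I(s,u)}e^{-4R^2/\e^2}\quad\text{on }B_R .
\]
For $t\ge s+1$, the second term in \eqref{eq:duhamel} then yields
\[
1\ge c_R\,a^2e^{I(s,t)}e^{-4R^2/\e^2}\int_{B_R}e^{-(t-s)m}\,dx .
\]
The last integral is at least $c_R(1+t-s)^{-d}$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Assume $m(0)=0$. There is a tame set $\K$, depending only on $m$, such that every solution with $\e>0$ stays in $\K$ for large $t$. If $\e=0$, every solution stays in some tame set for $t\ge2$.
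\end{lemma}

\begin{proof}
Let $\e>0$. By \eqref{eq:growth2} we have $I(0,t)\le o(t)$, so there is a time $s$ with $\bar m(s)\le2$. At any such time $q_s(B_R)\ge1/2$ for a fixed $R$, so that
\[
I(s,s+A\e^{-2})\le\big(C+d\log(1+A)\big)\e^{-2}\qquad\text{for all }A\ge1 .
\]
If $\bar m>2$ on $[s+\e^{-2},s+A\e^{-2}]$, the left side is at least $(A-2)\e^{-2}$. For a fixed large $A$, this interval therefore contains another time at which $\bar m\le2$. Hence every large $t$ can be written $t=s+L$, with $\bar m(s)\le2$, $1\le\e^2L\le2A$ and $I(s,t)\le CL$. By \eqref{eq:mpi} and \eqref{eq:convex}, $\int\chi_0\,dq_t\le C$. Then \eqref{eq:growth1} bounds $I(t-1,t)$ for large $t$, and \eqref{eq:moments} bounds all moments.

If $\e=0$, then $I(0,t)\le Ct$ for $t\ge1$ by \eqref{eq:growth1}, with $C$ depending on $q_0$. We conclude in the same way with $s=0$.
\end{proof}

\section{The concentration property}\label{sec:conc}

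Consider sequences $\e_n\to0$, with $\e_n\ge0$, and $L_n\to\infty$. Let $q^n$ be solutions of \eqref{eq:q} on $[0,L_n]$, with parameter $\e_n$ and with values in a fixed tame set. Then $I^n(0,L_n)/L_n$ is bounded. By \eqref{eq:mpi} we may extract a subsequence such that
\[
I^n(0,L_n)/L_n\to\iota,\qquad\pi^n\to\pi\quad\text{in }W_1 .
\]
Along this subsequence, define the closed set
\[
D=\Big\{z\in\R^d:\ \liminf_{n\to\infty}\ \min_{0\le t\le L_n}W_1(q^n_t,\delta_z)=0\Big\}.
\]

\begin{proposition}\label{prop:key}
We have
\begin{equation}\label{eq:key}
\int_D(m-1)\,d\pi+\int_{\R^d\setminus D}m\,d\pi\le\iota .
\end{equation}
In particular, if $\iota<0$, then $D$ contains an admissible point.
\end{proposition}

The idea is the following. A martingale which stays bounded has few large jumps, so on the ancestral line the two parents are nearly always alike. On the other hand, the effect of a dissimilar mate is halved at each generation, so selection can penalize such a mating only by a bounded factor. Births on the line can therefore take place only when nearly all possible mates are alike. Finally, the entropy inequality measures the cost of having no births.

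\begin{proof}
We omit the index $n$, and write $[f]=L^{-1}\EQ\sum_jf(t_j,Y_j,Y'_j,\xi_j)$.

\emph{Step 1. Consequences of the entropy inequality.} Taking $f=\min(|\xi|/\e,A)$ in \eqref{eq:entropy} and letting $A\to\infty$ gives $[\,|\xi|\,]\le C\e$. This is trivial if $\e=0$. Next take $f=\lambda F(t,y')$, with $0\le F\le1$ and $\lambda\ge1$. Since $e^{\lambda F}\le1+e^\lambda F$, we obtain
\begin{equation}\label{eq:ac}
[F(t,y)]=[F(t,y')]\le\frac C\lambda+\frac{e^\lambda}L\int_0^L\!\!\int F(t,\cdot)\,dq_t\,dt .
\end{equation}
So $[F]$ is small whenever the average of $\int F\,dq_t$ is small. In particular,
\begin{equation}\label{eq:tight}
[\one_{t\le\sqrt L}]\to0,\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\,[\one_{|(y+y')/2+\xi|>R}]=0 .
\end{equation}

\emph{Step 2. The parents are alike.} The function
\[
\Theta(y,y')=\frac{\chi_0(y)+\chi_0(y')}2-\chi_0\Big(\frac{y+y'}2\Big)
\]
is positive for $y\ne y'$. By \eqref{eq:mpi}, there is $s\le\sqrt L$ with $\EQ\chi_0(X_s)\le C\sqrt L$. We have
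\[
-\chi_0(X_s)\le\chi_0(X_L)-\chi_0(X_s)\le\sum_{t_j>s}\Big(\chi_0\Big(\frac{Y_j+Y'_j}2\Big)-\chi_0(Y_j)+|\xi_j|\Big).
\]
Taking expectations and exchanging the parents, we find
\begin{equation}\label{eq:alike}
[\Theta\,\one_{t>\sqrt L}]\le CL^{-1/2}+C\e\to0 .
\end{equation}

\emph{Step 3. A Harnack inequality.} Let $\mathbb Q_{t,x}$ be the law of the process started from $x$ at time $t$, weighted by $\mathcal Z_L/(\mathcal Z_t\phi_t(x))$. Set
\[
\tau_t(x)=\E_{\mathbb Q_{t,x}}\int_t^L2^{-N(t,u)}\big(1+m(X_u)\big)\,du .
\]
If $x$ is replaced by $x+h$ and the Poisson process is unchanged, then $X_u$ is replaced by $X_u+2^{-N(t,u)}h$. Hence
\[
\frac{\phi_t(x+h)}{\phi_t(x)}=\E_{\mathbb Q_{t,x}}\exp\Big(-\int_t^L\big(m(X_u+2^{-N(t,u)}h)-m(X_u)\big)\,du\Big).
\]
By \eqref{H1}, $m(y+h')-m(y)\le C_R|h'|(1+m(y))$ for all $y$ and all $|h'|\le2R$. Jensen's inequality gives
\begin{equation}\label{eq:harnack}
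\phi_t(x)\le e^{C_R\tau_t(x)}\inf_{B_R}\phi_t\qquad\text{for }x\in B_R .
\end{equation}
Moreover, by \eqref{eq:palm}, the Markov property, \eqref{eq:geom} and \eqref{eq:mpi},
\begin{equation}\label{eq:tau}
\frac1L\int_0^L\!\!\int\tau_t\,\phi_t\,dT_\e[q_t]\,dt=\frac1L\,\EQ\sum_j\int_{t_j}^L2^{-N(t_j,u)}\big(1+m(X_u)\big)\,du\le C .
\end{equation}

\emph{Step 4. Births occur when the population is concentrated.} Fix $\eta>0$ and let $E=\{t>\sqrt L:\Var q_t\ge\eta\}$. By compactness of the tame set, $\iint_{B_{R-1}^2}\Theta\,dq_t\,dq_t\ge c_\eta>0$ for $t\in E$, provided that $R$ is large. Thus
\begin{equation}\label{eq:inf}
\inf_{B_R}\phi_t\le C_\eta\iiint\Theta(y,y')\,\phi_t\Big(\frac{y+y'}2+\xi\Big)\,dq_t\,dq_t\,d\Gamma_\e\qquad\text{for }t\in E .
\end{equation}
We write $[\one_E]=L^{-1}\int_E\int\phi_t\,dT_\e[q_t]\,dt$ and split the inner integral into the parts $\{|x|>R\}$, $\{\tau_t(x)>A\}$ and the rest. On the second part we use \eqref{eq:tau}, and on the third we use \eqref{eq:harnack} and \eqref{eq:inf}. This gives
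\[
[\one_E]\le[\one_{|(y+y')/2+\xi|>R}]+\frac CA+C_\eta e^{C_RA}\,[\Theta\,\one_{t>\sqrt L}].
\]
Let $n\to\infty$, and then $A,R\to\infty$. By \eqref{eq:tight} and \eqref{eq:alike}, $[\one_{\Var q_t\ge\eta}]\to0$.

\emph{Step 5. Conclusion.} Let $F(y)=\min(1,A\operatorname{dist}(y,D))$, with $F=1$ if $D$ is empty. By compactness and by the definition of $D$,
\[
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sup_{t}\ \one_{\Var q_t<\eta}\int F\,dq_t=0 .
\]
Step 4 and \eqref{eq:ac} then show that $[F(y)]\to0$. We now take $f=-AF(y)$ in \eqref{eq:entropy}, divide by $L$ and let $n\to\infty$. We obtain
\[
\int m\,d\pi\le\iota+\int e^{-AF}\,d\pi .
\]
As $A\to\infty$, the last integral tends to $\pi(D)$. This is \eqref{eq:key}.
\end{proof}

\section{The dynamics near a Dirac mass}\label{sec:local}

In this section all solutions have finite moments, which is automatic for $t>0$.

\subsection{A corrected mean trait}

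Let $J\subset\R^d$ be compact, and let $\sigma\in C_c^\infty(\R^d)$ be nonnegative and vanish near $J$. We assume that, for some $\gamma\in(0,1/4]$,
\[
r_z(y):=1+(m+\sigma)(z+y)-m(z)\ge2\gamma\qquad\text{for all }z\in J,\ y\in\R^d .
\]
If $J\subset\{m<1\}$, we take $\sigma=0$. Under \eqref{H3}, if $m(b)=1$, we may take any $\sigma$ supported away from $b$ with $\sigma(0)>0$, and then a small interval $J$ around $b$.

Fix any even $k\ge\ell+4$ with $2^{2-k}\le\gamma$, and set $w(y)=|y|^2+A|y|^k$. For large $A$,
\begin{equation}\label{eq:w}
2w(y/2)-r_z(y)\,w(y)\le-\gamma\,w(y).
\end{equation}
Indeed, on a small ball around $0$ we have $r_z\ge3/4$ and $2w(y/2)\le w(y)/2$, and outside this ball $2w(y/2)\le\gamma w(y)$ if $A$ is large. Since $r_z(0)=1$, we can also define
\[
\omega_z(y)=\prod_{j\ge0}\frac1{r_z(2^{-j}y)}>0,\qquad\Psi_z(y)=y\,\omega_z(y).
\]
Then
\begin{equation}\label{eq:psi}
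2\Psi_z(y/2)=r_z(y)\Psi_z(y),\qquad D\Psi_z(0)=\mathrm{Id},\qquad\Delta\Psi_z(0)=-4\nabla m(z).
\end{equation}
The relation $\omega_z(y)=\omega_z(y/2)/r_z(y)$ shows that $\omega_z$ is bounded, and then that $\omega_z\le C(1+|y|)^{-2}$. By \eqref{H1}, all derivatives of $\log r_z(y)$ in $(y,z)$ are bounded. So the $y$-derivatives of $\log\omega_z$ and $\nabla_z\log\omega_z$ are bounded, and $|\nabla_z\log\omega_z|\le C|y|$. It follows that $\Psi_z$, $\nabla_z\Psi_z$ and their $y$-derivatives are bounded, uniformly for $z\in J$.

For a probability measure $q$ with mean $z\in J$, set
\[
M=\int w(x-z)\,dq,\qquad\zeta=z+\int\Psi_z(x-z)\,dq,\qquad p=\int\sigma\,dq .
\]

\begin{lemma}\label{lem:local}
There are $\eta_0,C>0$, depending only on $J,\sigma,\gamma,w$ and the constants in \eqref{H1}, such that a solution of \eqref{eq:q} satisfies, whenever $z\in J$ and $M\le\eta_0$,
\begin{gather}
|\zeta-z|+|\bar m-m(z)|\le CM,\qquad\dot M\le-\frac\gamma2M+C(\e^2+p),\label{eq:M}\\
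\Big|\dot\zeta+\e^2\nabla m(z)-\int\sigma(x)\Psi_z(x-z)\,dq\Big|\le C(M^2+\e^4).\label{eq:zeta}
\end{gather}
\end{lemma}

\begin{proof}
Let $U,U'$ be independent with the law of $x-z$ under $q$, and let $\xi$ be independent of them with law $\Gamma_\e$. Since $U$ is centered, Taylor's formula gives the first estimate. It also shows that
\[
\dot z=-\E\big[U(m(z+U)-m(z))\big],\quad\E\nabla w(U),\quad\E\nabla_z\Psi_z(U),\quad\mathrm{Id}-\E D\Psi_z(U)
\]
are all $O(M)$. Using $1+m-\bar m=r_z-\sigma+O(M)$, we find that $\dot M$ and $\dot\zeta$ are equal to
\begin{equation}\label{eq:gen}
\E\varphi\Big(\frac{U+U'}2+\xi\Big)-\E\big[r_z(U)\varphi(U)\big]+\E\big[\sigma(z+U)\varphi(U)\big]+O(M^2),
\end{equation}
with $\varphi=w$ and $\varphi=\Psi_z$ respectively.

For $\varphi=w$, we expand the polynomial in the first term. The monomials which are linear in $U$, $U'$ or $\xi$ have mean zero. This term is therefore $2\E w(U/2)+O(M^2+\e^2)$, and \eqref{eq:M} follows from \eqref{eq:w}.

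For $\varphi=\Psi_z$, Taylor's formula in $\xi$ and \eqref{eq:psi} show that the first term is
\[
\E\Psi_z\Big(\frac{U+U'}2\Big)-\e^2\nabla m(z)+O(\e^2M+\e^4).
\]
The law $\nu$ of $U$ satisfies $|\int f\,d(\nu-\delta_0)|\le C\|D^2f\|_\infty M$. Applying this in each variable, we get
\[
\E\Psi_z\Big(\frac{U+U'}2\Big)-2\,\E\Psi_z(U/2)=\iint\Psi_z\Big(\frac{u+u'}2\Big)\,d(\nu-\delta_0)^{\otimes2}=O(M^2).
\]
By \eqref{eq:psi}, $2\E\Psi_z(U/2)$ cancels the second term of \eqref{eq:gen}. This proves \eqref{eq:zeta}.
\end{proof}

\subsection{Trapping in the admissible region}

Assume \eqref{H1}--\eqref{H2} and let $z_0$ be admissible. Choose $m(z_0)<v'<v<1$ such that $[v',v]$ contains no critical value of $m$. We take $J=\{m\le v\}$ and $\sigma=0$.

\begin{proposition}\label{prop:trap}
If $\e\ge0$ and $|z(0)-z_0|+M(0)$ are smaller than a constant depending on $m$ and $z_0$, then for all $t\ge0$ we have $z(t)\in J$ and
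\begin{equation}\label{eq:trap}
M\le M(0)e^{-\gamma t/2}+C\e^2,\qquad|\dot\zeta+\e^2\nabla m(\zeta)|\le C\big(\e^4+M(0)^2e^{-\gamma t}\big).
\end{equation}
If $\e>0$, there is $z_*\in\mathcal C$ such that
\begin{equation}\label{eq:close}
\Var q_t+|z-z_*|+|\bar m-m(z_*)|\le C_0\,\e^2\qquad\text{for large }t,
\end{equation}
where $C_0$ depends only on $m$ and $z_0$.
\end{proposition}

\begin{proof}
As long as $z\in J$, Lemma \ref{lem:local} gives \eqref{eq:trap}. For small $\e$, we then have $\frac d{dt}m(\zeta)\le CM(0)^2e^{-\gamma t}$ whenever $m(\zeta)\in[v',v]$. Hence $m(\zeta)\le v'+CM(0)^2$. Since $|z-\zeta|\le CM$, the mean never reaches the boundary of $J$.

Let $\e>0$. For large $t$ we have $\dot\zeta=-\e^2(\nabla m(\zeta)+O(\e^2))$. Surround each critical point in $J$ by a ball of radius $A\e^2$, with $A$ so large that, outside these balls,
\[
\frac d{dt}m(\zeta)\le-\frac{\e^2}2|\nabla m(\zeta)|^2\le-\frac13|\nabla m(\zeta)|\,|\dot\zeta| .
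\]
In particular, every excursion of $\zeta$ outside the balls ends in finite time. Call an excursion long if it reaches the distance $A'\e^2$ from the critical points. A long excursion lowers $m(\zeta)$ by at least $c(A'^2-A^2)\e^4$. The next long excursion starts from the ball in which this one ended, and $m$ oscillates by at most $CA^2\e^4$ on that ball. If $A'$ is a large constant, there are thus only finitely many long excursions. This gives \eqref{eq:close}.
\end{proof}

\subsection{Convergence to a nearly Gaussian profile}

\begin{proposition}\label{prop:gauss}
Assume \eqref{H1}--\eqref{H2}. Let $z_*\in\mathcal C$ and let $C_0$ be large. For small $\e>0$, there are solutions which satisfy \eqref{eq:close}. They all converge exponentially fast, together with $\bar m$, to one and the same steady profile $\bar q_{\e,z_*}$. This profile has the properties stated in Theorem \ref{thm:main}-(i).
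\end{proposition}

\begin{proof}
We take $\gamma$ and $k$ as above, for $J=\{z_*\}$ and $\sigma=0$. The image $N_t$ of $q_t$ under $x\mapsto y=(x-z_*)/\e$ solves
\[
\partial_tN=T_1[N]-(1+\mu-\bar\mu)N,\qquad\mu(y)=m(z_*+\e y)-m(z_*),\qquad\bar\mu=\int\mu\,dN .
\]
With $H=D^2m(z_*)$, we have $1+\mu\ge2\gamma$ and
\[
|\mu|\le C\e^2(1+|y|)^{\ell+2},\qquad\Big|\mu-\frac{\e^2}2\,y\cdot Hy\Big|\le C\e^3(1+|y|)^{\ell+3}.
\]
All estimates below hold for large $t$. Derivatives of norms are understood as Dini derivatives.

\emph{Step 1. Moments.} By \eqref{eq:close}, the second moment of $N$ is bounded and $\bar\mu=O(\e^2)$. Let $P=\int|y|^{2k}\,dN$. We expand the moment of order $2k$ of $T_1[N]$, and interpolate the lower moments between the orders $2$ and $2k$. This gives
\[
\dot P\le(2^{1-2k}-2\gamma+\bar\mu)P+C(1+P)^{\frac{2k-3}{2k-2}} .
\]
Hence $P\le C$ for large $t$.

\emph{Step 2. A linear estimate.} Set $\|f\|=\int(1+|y|^k)\,d|f|$. For a signed measure $g$ with zero mass and zero first moment, set $|g|_*=\sup_\theta|\hat g(\theta)|/|\theta|^2$, which is at most $\int|y|^2\,d|g|$. Suppose that such measures $g_t$ solve
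\begin{equation}\label{eq:lin}
\partial_tg=\mathcal Ag+h,\qquad\mathcal Ag=T_1[N+\tilde N,g]-(1+\mu)g,
\end{equation}
where $N_t,\tilde N_t$ are probability measures with bounded moments of order $2k$. The Fourier transform of $T_1[N,g]$ is $e^{-|\theta|^2/4}\hat N(\theta/2)\hat g(\theta/2)$. Thus
\[
|T_1[N+\tilde N,g]|_*\le\tfrac12|g|_*,\qquad\|T_1[N+\tilde N,g]\|_{L^\infty}\le C|g|_* .
\]
Moreover, there is $R$ such that
\[
\int_{|y|>R}(1+|y|^k)\,dT_1[N+\tilde N,\delta_u]\le\gamma(1+|u|^k)\qquad\text{for all }u\in\R^d .
\]
For large $|u|$ this holds with $R=0$, because $2^{1-k}<\gamma$, and for bounded $u$ it holds for large $R$. Therefore $\|T_1[N+\tilde N,g]\|\le\gamma\|g\|+C_1|g|_*$. By \eqref{eq:lin}, the measure $h-\mu g$ has zero mass and zero first moment. We obtain
\[
\frac d{dt}\|g\|\le-\gamma\|g\|+C_1|g|_*+\|h\|,\qquad\frac d{dt}|g|_*\le-\frac12|g|_*+C\e^2\|g\|+\|h\| .
\]
The norm $\tn g=\|g\|+4C_1|g|_*$ is equivalent to $\|g\|$, and for small $\e$ it satisfies
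\begin{equation}\label{eq:gap}
\frac d{dt}\tn g\le-c\,\tn g+C\|h\| .
\end{equation}
For a measure $f$ of zero mass, we write below $a=\int y\,df$ and $g=f+a\cdot\nabla G$. Then $g$ has zero mass and zero first moment.

\emph{Step 3. Distance to the Gaussian.} Take $\tilde N=G$ and $f=N-G$. Then $a=O(\e)$ and $\dot a=O(\e^2)$. Since $T_1[G]=G$, equation \eqref{eq:lin} holds with
\[
h=\dot a\cdot\nabla G-\mathcal A(a\cdot\nabla G)-\mu G+\bar\mu N,\qquad\|h\|\le C\e .
\]
By \eqref{eq:gap}, $\|N-G\|\le C\e$ for large $t$.

\emph{Step 4. Comparison of two solutions.} Let $N,\tilde N$ be two solutions satisfying these bounds, and let $f=N-\tilde N$. Then
\[
\partial_tf=\mathcal Af+\bar\mu f+\Big(\int\mu\,df\Big)\tilde N .
\]
The identity $2T_1[G,\nabla G]=\nabla G$ and Step 3 give $\|\mathcal A\nabla G\|\le C\e$. Taking the first moment of the equation, we find
\[
\dot a=-\int y\,\mu\,df+\bar\mu\,a+\int\mu\,df\int y\,d\tilde N .
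\]
We have $\bar\mu=\frac{\e^2}2\operatorname{tr}H+O(\e^3)$ and $\int y\,(y\cdot Hy)(a\cdot y)\,G=2Ha+(\operatorname{tr}H)a$. With \eqref{eq:gap}, this yields
\[
|\dot a+\e^2Ha|\le C\e^2\tn g+C\e^3|a|,\qquad\frac d{dt}\tn g\le-c\,\tn g+C\e|a| .
\]
Split $a=a_s+a_u$ along the subspaces on which $H$ is positive and negative, respectively. Set $E=|a_s|+\e^{3/2}\tn g$. For small $\e$,
\begin{equation}\label{eq:cone}
\frac d{dt}\big(|a_u|-E\big)\ge c\,\e^2\big(|a_u|+E\big),\qquad\dot E\le-c\,\e^2E+C\e^{5/2}|a_u| .
\end{equation}
Since $|a_u|$ is bounded, the first inequality forces $|a_u|\le E$. The second one then shows that $\|f\|$ decays exponentially. We apply this with $\tilde N_t=N_{t+s}$, uniformly in $s\ge0$. It follows that $N_t$ converges exponentially fast in the norm $\|\cdot\|$ to a steady solution $\bar N$, and that this limit is the same for all solutions. It has a density, since $\bar N=T_1[\bar N]/(1+\mu-\bar\mu)$.

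With $N=\tilde N=\bar N$, the equation for $f$ is the linearized equation, and \eqref{eq:cone} still holds. If $H$ is positive definite, all its solutions decay exponentially. Otherwise, the solution starting from $-a\cdot\nabla G$ with $a=a_u\ne0$ grows exponentially.

\emph{Step 5. Existence.} Use the same splitting for $\zeta-z_*$, and consider the box $\{|\zeta_s|\le\varrho,\ |\zeta_u|\le\varrho\}$, with $\varrho$ small and fixed. Start from $q_0=\delta_{z_*+u}$, where $u$ ranges over the closed ball of radius $\varrho$ in the negative subspace of $H$. By \eqref{eq:trap} with $M(0)=0$, for small $\e$ the quantity $|\zeta_s|$ strictly decreases on the face $|\zeta_s|=\varrho$, and $|\zeta_u|$ strictly increases on the face $|\zeta_u|=\varrho$. If all these solutions left the box, the value of $\zeta_u$ at the exit time would be a continuous retraction of the ball onto its boundary, which is impossible. So one solution stays in the box. It satisfies \eqref{eq:close} by Proposition \ref{prop:trap}.
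\end{proof}

Since $M$ is continuous on tame sets, the two propositions have the following consequence.

\begin{corollary}\label{cor:capture}
Let $\K$ be tame and let $z_0$ be admissible. There is $\eta>0$ with the following property. If $0<\e\le\eta$, and if $q_t\in\K$ and $W_1(q_t,\delta_{z_0})\le\eta$ at some time $t$, then the solution converges exponentially fast to $\bar q_{\e,z}$ for some $z\in\mathcal C$.
\end{corollary}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:lande}}\label{sec:main}

Equation \eqref{eq:rho} gives $I(0,L)\le-m_0L+\log(\rho(0)/\rho(L))$. Hence
\begin{equation}\label{eq:survive}
\liminf_{L\to\infty}\frac{I(0,L)}L\le-m_0\qquad\text{unless }\rho(t)\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (i) is contained in Proposition \ref{prop:gauss}. Suppose that, for a sequence $\e_n\to0$, there are solutions whose mass does not tend to $0$ and whose profile $q^n$ does not converge exponentially fast to any $\bar q_{\e_n,z}$. By Lemma \ref{lem:absorb}, we may shift time so that $q^n_t\in\K$ for all $t\ge0$. By \eqref{eq:survive}, there are $L_n\to\infty$ with $I^n(0,L_n)\le-m_0L_n/2$. Proposition \ref{prop:key} shows that a subsequence of $q^n$ comes arbitrarily close to an admissible Dirac mass. This contradicts Corollary \ref{cor:capture}.

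So, for small $\e$, the profile and the mean mortality of every surviving population converge exponentially fast. The convergence of $\rho$ follows from \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lande}]
Consider the solution with $\e=0$, for $t\ge2$. By Lemma \ref{lem:absorb}, \eqref{eq:survive} and Proposition \ref{prop:key} with $\e_n=0$, its profile comes arbitrarily close to an admissible Dirac mass. By \eqref{eq:trap}, $M\to0$ and $\zeta$ has a limit $z_\infty$. By \eqref{eq:rho}, $\rho\to1-m_0-m(z_\infty)>0$.

Now use Proposition \ref{prop:trap} with $z_0=z_\infty$. Given a small $\eta$, choose $t_1>0$ such that $|z-z_\infty|+M<\eta$ at time $t_1$ for $\e=0$. By Lemma \ref{lem:cauchy}, the same holds for small $\e>0$. Then \eqref{eq:trap} and Gronwall's lemma give
\[
M(t)+|z(t)-Z(\e^2t)|+|\bar m(t)-m(Z(\e^2t))|\le C_\tau\eta+o(1)\qquad\text{for }t_1\le t\le\tau\e^{-2}.
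\]
As $\eta$ is arbitrary, the profile at time $\tau\e^{-2}$ tends to $\delta_{Z(\tau)}$. Finally, $u=1/\rho$ solves the linear equation $\dot u=1-(1-m_0-\bar m)u$. Its coefficient is bounded below by a positive constant on this interval, because $m(Z)\le m(z_\infty)$. This gives the limit of $\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:profile}}\label{sec:profile}

Suppose that, for a sequence $\e=\e_n\to0$, there are solutions $q^n$ which satisfy neither (a) nor (b). Their $\omega$-limit sets $\Omega_n$ are compact subsets of $\K$. After extraction, they converge in the Hausdorff distance to a compact set $\Omega$. We will show that $\Omega=\{\delta_b\}$ for a gate $b$, which is a contradiction.

We shift time so that $q^n_t$ is defined, belongs to $\K$ and lies within $1/n$ of $\Omega_n$ for all $t\ge-\e^{-3}$. Every cluster point of a sequence $q^n_{t_n}$ then belongs to $\Omega$. Conversely, every element of $\Omega$ is the limit of such a sequence, with times $t_n$ as large as we wish. By Corollary \ref{cor:capture},
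\begin{equation}\label{eq:NT}
\delta_z\in\Omega\quad\Longrightarrow\quad m(z)\ge1 .
\end{equation}
Let $\Sigma$ be the finite set of points $z$ with $\delta_z\in\Omega$ and $m(z)=1$.

\medskip
\noindent\emph{Step 1. Neutral windows.} A \emph{window of length} $h\ge0$ is a sequence of intervals $[s_n,t_n]\subset[-\e^{-3},\infty)$ with $\e^2(t_n-s_n)\to h$. Every window satisfies
\begin{equation}\label{eq:window}
\liminf_{n\to\infty}\e^2I(s_n,t_n)\ge0 .
\end{equation}
This is trivial if $h=0$, and it follows from \eqref{eq:key} and \eqref{eq:NT} if $h>0$. Call the window \emph{neutral} if $h>0$ and $\e^2I(s_n,t_n)\to0$. By \eqref{eq:window}, any part of positive length of a neutral window is neutral.

For a neutral window, \eqref{eq:key}, \eqref{eq:NT} and \eqref{H3} show that $\pi$ is carried by $\{0\}\cup(D\cap\Sigma)$. If $q^n_{t_n}\to q$, Lemma \ref{lem:convex} therefore gives
\begin{equation}\label{eq:hull}
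\int\chi\,dq\le\max_{\{0\}\cup(D\cap\Sigma)}\chi+2C_\chi h .
\end{equation}
Since $\Omega$ is compact and $\delta_0\notin\Omega$, we have $\int\chi_0\,dq\ge\chi_0(0)+c$ on $\Omega$. For small $h$, \eqref{eq:hull} thus implies that $D\cap\Sigma$ is not empty. Consequently, after extraction, \emph{every neutral window contains times at which $q^n$ tends to $\delta_z$ for some $z\in\Sigma$.}

\medskip
\noindent\emph{Step 2. Every window $[s_n,s_n+\e^{-2}]$ with $s_n\ge0$ is neutral.} Suppose instead that $\e^2I(s_n,s_n+\e^{-2})\to\iota_0>0$ along a subsequence. Consider the $K=\lfloor1/\e\rfloor$ consecutive intervals of duration $\e^{-2}$ which precede $s_n$. By \eqref{eq:growth2}, $\e^2I\le C$ on their union, with $C>0$. Let $[u_n,u_n+\e^{-2}]$ be the last of them on which $\e^2I\le C/K$. This is a neutral window, and $I(u_n+\e^{-2},s_n)\ge0$. By Step 1, its first half contains times $t_n$ with $q^n_{t_n}\to\delta_z$, $z\in\Sigma$.

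Fix a small $R>0$. We claim that, for large $n$, there is $t'_n\in[t_n,u_n+\e^{-2}]$ with $q^n_{t'_n}(B_R)\ge\e^3$. If not, apply Lemma \ref{lem:local} along a subsequence, with $\sigma$ supported in $B_R$ and with $J$ a small interval around $z$. Since $p\le C\e^3$, we obtain, as long as the mean stays in $J$,
\[
M\le o(1)\,e^{-\gamma(t-t_n)/2}+C\e^2,\qquad|\dot\zeta+\e^2m'(\zeta)|\le C\e^3+o(1)\,e^{-\gamma(t-t_n)} .
\]
For small $h>0$, it follows that $q^n_{t_n+h\e^{-2}}\to\delta_{Z(h)}$, where $\dot Z=-m'(Z)$ and $Z(0)=z$. As $m'(z)\ne0$, we have $m(Z(h))<1$. This contradicts \eqref{eq:NT} and proves the claim.

Now \eqref{eq:window} on $[t'_n,u_n+\e^{-2}]$ and \eqref{eq:growth2} give
\[
\iota_0\le\liminf_{n\to\infty}\e^2I(t'_n,s_n+\e^{-2})\le4R^2 .
\]
This is false for small $R$.

\medskip
\noindent\emph{Step 3. A bound on the supports.} By Steps 1 and 2, $\Sigma$ is not empty. Let $b$ be an element of $\Sigma$ of largest modulus. By reflection we may assume $b>0$. Take $\chi$ as in Lemma \ref{lem:convex}, equal to zero on $[-b,b]$ and positive elsewhere. Every $q\in\Omega$ is reached at the end of neutral windows of arbitrarily small length. By \eqref{eq:hull}, it is supported in $[-b,b]$.

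\medskip
\noindent\emph{Step 4. The point $b$ cannot be approached from the inside.} Apply Lemma \ref{lem:local} with $\sigma$ supported in $B_{b/8}$ and with $J$ a small interval around $b$. Then
\begin{equation}\label{eq:pull}
\int\sigma(x)\Psi_z(x-z)\,dq\le-cp .
\end{equation}
For small $\varrho>0$, set
\[
\mathcal V=\{q\in\K:W_1(q,\delta_b)\le\varrho\},\qquad\theta=C_2\sup_{\mathcal V}M,\qquad F=\zeta+\theta M,
\]
where $C_2$ is a large constant independent of $\varrho$. Note that $\theta\to0$ as $\varrho\to0$. We add \eqref{eq:zeta} and $\theta$ times \eqref{eq:M}. The term $-\theta\gamma M/2$ absorbs $CM^2$, and the term $-cp$ absorbs $C\theta p$. So, while the solution is in $\mathcal V$,
\begin{equation}\label{eq:F}
\dot F\le\e^2\big(-m'(z)+C\theta+C\e^2\big)\le C\e^2 .
\end{equation}

Suppose that $\Omega\ne\{\delta_b\}$. For small $\varrho$, there are then $0\le s_n<t_n$ such that $q^n$ stays in $\mathcal V$ on $[s_n,t_n]$, with $W_1(q^n_{s_n},\delta_b)=\varrho$ and $q^n_{t_n}\to\delta_b$. After extraction, $q^n_{s_n}$ tends to some $q\in\Omega$. By Step 3, $q$ has mean $z=b-\varrho$, and $M(q)\le C\varrho$. Since $\omega_z(x-z)\ge c$ on $[-b,b]$,
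\[
\zeta(q)-b=-\int(b-x)\,\omega_z(x-z)\,dq+\varrho\int\big(\omega_z(x-z)-1\big)\,dq\le-c\varrho+C\varrho^2 .
\]
Hence $F(q)<b=F(\delta_b)$ if $\varrho$ is small. By \eqref{eq:F}, there are $h,c'>0$ such that $F\le b-c'$ on $[s_n,\min(t_n,s_n+h\e^{-2})]$ for large $n$. In particular $t_n\ge s_n+h\e^{-2}$.

The window $[s_n,s_n+h\e^{-2}]$ is neutral. By Step 1, it contains times at which $q^n$ tends to $\delta_{z'}$, with $z'\in\Sigma$ and $|z'-b|\le\varrho$. For small $\varrho$ this means $z'=b$, which contradicts $F\le b-c'$. Therefore $\Omega=\{\delta_b\}$.

\medskip
\noindent\emph{Step 5. The point $b$ is a gate.} For large $n$, the solution stays in $\mathcal V$ for all $t\ge0$. If $m'(b)>0$, then \eqref{eq:F} with small $\varrho$ gives $\dot F\le-c\e^2$ for all $t\ge0$, although $F$ is bounded. So $m'(b)<0$, and the proof is complete.\qed

\section{The steady profiles: the proofs of Proposition \ref{prop:even} and Theorem \ref{thm:gates}}\label{sec:steady}

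In this section $d=1$ and $\e>0$.

\subsection{A fixed point formulation; the proof of Proposition \ref{prop:even}}

For a probability measure $q$, the function $T_\e[q]$ is positive and continuous, while $1/(m-\min m)$ is not integrable near a minimum point. So there is a unique $\alpha>-\min m$ such that
\[
S(q)=\frac{T_\e[q]}{m+\alpha}
\]
is a probability density. The fixed points of $S$ are exactly the steady profiles, and for them $\alpha=1-\bar m$. In particular, steady profiles satisfy $\bar m<1+\min m$, and by \eqref{eq:moments} they lie in a tame set independent of $\e$.

We have $\int(m-\min m)\,dS(q)\le1$. For large $A$, the map $S$ thus sends the weakly compact convex set $\mathcal P_A=\{q:\int x^2\,dq\le A\}$ into itself. It is continuous in $q$, and jointly continuous if $m$ varies along a segment of functions satisfying \eqref{H1}.

\begin{proof}[Proof of Proposition \ref{prop:even}]
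The map $S$ preserves even measures, so Schauder's theorem gives an even steady profile $q$. Choose $R>0$ and $v>1$ such that $m-\min m\ge v$ on $B_R$. Then $q(B_R)\le1/v$, and $\Var q\ge R^2(1-1/v)$.
\end{proof}

\subsection{Existence at each gate}

We use the fixed point index of a continuous self-map of a compact convex subset of a Banach space \cite[Theorem 11.1]{A}. Here $\mathcal P_A$ carries the bounded Lipschitz norm. The index is an integer attached to each relatively open set without fixed points on its boundary. It is additive, it is invariant under homotopies without fixed points on the boundary, it vanishes if the set contains no fixed point, and it equals $1$ on the whole set. Let $\mathcal U(z_0)=\{q\in\mathcal P_A:W_1(q,\delta_{z_0})<\varrho\}$.

\begin{lemma}\label{lem:index}
Let $m$ and $\tilde m$ satisfy \eqref{H1} and coincide near $z_0$. Assume that either

(1) $z_0$ is a nondegenerate critical point and $m(z_0)<1$, or

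(2) $m(z_0)=1$, $m'(z_0)\ne0$, and both functions vanish exactly at the origin.

\noindent If $\varrho$ is small, and $\e$ is small depending on $\varrho$, then the index of $\mathcal U(z_0)$ is the same for $m$ and $\tilde m$.
\end{lemma}

\begin{proof}
We show that no $m_s=(1-s)m+s\tilde m$ has a steady profile on the boundary of $\mathcal U(z_0)$. Lemma \ref{lem:local} with $\sigma=0$ holds uniformly in $s$. It shows that a steady profile close to an admissible Dirac mass satisfies
\begin{equation}\label{eq:crit}
M+|m_s'(z)|\le C\e^2 .
\end{equation}
This settles case (1).

In case (2), suppose that there are steady profiles on the boundary along a sequence $\e\to0$. A limit $q$ of them is steady for $\e=0$ and for some $m_s$, and it has $\bar m\le1$. If $q$ is not a Dirac mass, apply Proposition \ref{prop:key} to this constant solution. Then $D=\emptyset$ and $\iota\le0$, so $\pi=\delta_0$. Now \eqref{eq:convex} gives $q=\delta_0$, a contradiction. Thus $q=\delta_z$, with $|z-z_0|=\varrho$ and $m(z)\le1$. For small $\varrho$, this point is admissible and not critical, which contradicts \eqref{eq:crit}.
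\end{proof}

First let $z_0$ be an admissible nondegenerate local minimum. Choose $\tilde m$ with no other critical point. We apply Theorem \ref{thm:profile} to $\tilde m(z_0+\cdot)-\tilde m(z_0)$, which has no gate. It shows that all steady profiles for $\tilde m$ lie in $\mathcal U(z_0)$. So the index of $\mathcal U(z_0)$ is $1$.

Now let $b$ be a gate, say with $b>0$. Choose $\tilde m$ satisfying \eqref{H1}--\eqref{H3}, equal to $m$ near $b$, and with exactly three critical points: the minimum $0$, a maximum in $(0,b)$, and an admissible minimum $z_1>b$. The maximum is not admissible, and $b$ is the only gate. By Theorem \ref{thm:profile}, all steady profiles for $\tilde m$ lie in $\mathcal U(0)$, $\mathcal U(z_1)$ or $\mathcal U(b)$. The first two sets have index $1$, so the third has index $-1$. By Lemma \ref{lem:index}, the same is true for $m$. Hence $\mathcal U(b)$ contains a steady profile for all small $\e$.

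\subsection{The shape of the profiles at a gate}

By Theorem \ref{thm:profile}, every steady profile other than the $\bar q_{\e,z}$ is at distance $o(1)$ from $\delta_b$, for some gate $b$. Let $q$ be such a profile, with $b>0$ and with mean $z$. It solves $(m+\alpha)q=T_\e[q]$, where $\alpha=1-\bar m>0$. Set $B=B_{b/8}$ and $m_1=\inf_{x\le-b/8}m>0$.

We apply Lemma \ref{lem:local} with $\sigma$ supported in $B$, and with $k$ so large that $2^{3-k}\le m_1$. Below, $w$, $r=r_z$ and $\Psi=\Psi_z$ are evaluated at $y=x-z$. Since $\dot M=\dot\zeta=0$, estimates \eqref{eq:M}, \eqref{eq:zeta} and \eqref{eq:pull} give $M\le C(\e^2+p)$ and $p\le C(\e^2+M^2)$. As $M=o(1)$, we conclude that
\begin{equation}\label{eq:balance}
M+q(B)\le C\e^2,\qquad\int\sigma\Psi\,dq=\e^2m'(z)+O(\e^4).
\end{equation}

We next show that very few individuals are born in $B$. Set
\[
U(x)=\max(|x|,b/8)^k\,\one_{x\le b/8},\qquad V=U\,\one_{x<-b/8},\qquad\|f\|_w=\int(\e^2+w)\,d|f| .
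\]
Let $X=(x+x')/2+\xi$, where $\xi$ has law $\Gamma_\e$. If $x'>3b/4$ and $|\xi|\le b/8$, then $X\ge x/2+b/4$, and so $U(X)\le2^{-k}V(x)$. For such $x'$, the event $|\xi|>b/8$ contributes at most $C\e^4(1+V(x))$ to $\E U(X)$. If $x,x'\le3b/4$, then $\E U(X)\le Cw(x-z)w(x'-z)$. Since $\|q\|_w\le C\e^2$, every nonnegative measure $\nu$ satisfies
\begin{equation}\label{eq:far}
\int U\,dT_\e[q,\nu]\le2^{1-k}\Big(\int V\,d\nu+\nu(\R)\int V\,dq\Big)+C\e^2\|\nu\|_w .
\end{equation}
We take $\nu=q$ and use $m_1\int V\,dq\le\int U\,dT_\e[q]$. This gives
\begin{equation}\label{eq:few}
\int V\,dq\le C\e^4,\qquad\int_B(m+\alpha)\,dq=T_\e[q](B)\le C\e^4 .
\end{equation}
The restriction of $\e^{-2}q$ to $B$ therefore concentrates at the origin. By \eqref{eq:balance},
\[
\e^{-2}q(B)\,\sigma(0)\Psi_b(-b)\to m'(b).
\]
We have $r_b(-b)=\sigma(0)$, and $r_b(-2^{-j}b)=m((1-2^{-j})b)$ for $j\ge1$. This proves \eqref{eq:mass}. Then \eqref{eq:few} gives $\alpha\le C\e^2$. Hence $m(z)=1+O(\e^2)$ and $z=b+O(\e^2)$.

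\subsection{The unstable eigenvalue}

Let $\frac12|m'(b)|\e\le\lambda\le2|m'(b)|\e$ and $e=(\delta_{z+\e}-\delta_z)/\e$. Given $a\in\R$, we look for a signed measure $f$ with $\|f\|_w<\infty$ and a number $\kappa$ such that
\begin{equation}\label{eq:eigen}
(\lambda+m+\alpha)f=2T_\e[q,f]+\vartheta q+\kappa e,\qquad\int y\,df=a,\qquad\text{where }\vartheta:=\int m\,df .
\end{equation}
If $\kappa=0$ and $a\ne0$, then $\lambda$ is an eigenvalue of the linearized equation. The eigenvector has finite moments of all orders, because division by $\lambda+m+\alpha$ gains two moments.

Integrating \eqref{eq:eigen} gives $(\lambda+\alpha-2)\int df=0$, so $f$ has zero mass. Taylor's formula and the first moment of \eqref{eq:eigen} then give
\begin{equation}\label{eq:kappa}
|\vartheta-m'(z)a|\le C\|f\|_w,\qquad|\kappa|\le C\e|a|+C\|f\|_w .
\end{equation}
We also have
\begin{equation}\label{eq:abs}
(\lambda+m+\alpha)|f|\le2T_\e[q,|f|]+|\vartheta|\,q+|\kappa|\,|e| .
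\end{equation}
We integrate this against $V$ and use \eqref{eq:far}, \eqref{eq:few} and $|f|(\R)\le\e^{-2}\|f\|_w$. We obtain
\begin{equation}\label{eq:fB}
\int V\,d|f|+T_\e[q,|f|](B)\le C\e^2\|f\|_w+C\e^4|\vartheta| .
\end{equation}

\begin{lemma}\label{lem:apriori}
For small $\e$, every solution of \eqref{eq:eigen} satisfies $\|f\|_w\le C\e|a|$.
\end{lemma}

\begin{proof}
Since $\lambda\ge c\e$, \eqref{eq:abs} and \eqref{eq:fB} give $|f|(B)\le C\e(\|f\|_w+|\vartheta|)$. Next we integrate \eqref{eq:abs} against $w$. We have $\lambda+m+\alpha\ge r-\sigma$ and, by \eqref{eq:balance},
\[
\int w\,dT_\e[q,\delta_x]\le w(y/2)+C\e^2(1+w(y)).
\]
With \eqref{eq:w}, this yields
\[
\gamma\int w\,d|f|\le C|f|(B)+C\e^2\int(1+w)\,d|f|+C\e^2|\vartheta|+C\e|\kappa| .
\]
Using \eqref{eq:kappa}, we deduce that
\begin{equation}\label{eq:half}
\|f\|_w\le C\e|a|+C\e^2|f|(\R).
\end{equation}

If the lemma is false, there is a sequence $\e\to0$ of solutions with $\|f\|_w=\e^2$ and $a=o(\e)$. Let $F$ and $N$ be the images of $f$ and $q$ under $x\mapsto(x-z)/\e$. The measures $|F|$ and $N$ have bounded mass and bounded second moment. Moreover, $F$ has zero mass and its first moment tends to zero. We have
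\[
f-2T_\e[q,f]=-(\lambda+m-\bar m)f+\vartheta q+\kappa e,\qquad|\lambda+m-\bar m|\le C\e^{-1}(\e^2+w).
\]
So $F-2T_1[N,F]$ is $O(\e)$ in total variation. Extract weak limits $F_\infty$ and $N_\infty$. The Gaussian convolution makes $T_1[N,F]$ converge in total variation. Hence $F\to F_\infty$ in total variation, and $F_\infty=2T_1[N_\infty,F_\infty]$. As $F_\infty$ has zero mass, zero first moment and finite second moment, we get $|F_\infty|_*\le\frac12|F_\infty|_*<\infty$. Thus $F_\infty=0$ and $|f|(\R)\to0$. This contradicts \eqref{eq:half}.
\end{proof}

For fixed $\e$, the operator $f\mapsto(\lambda+m+\alpha)^{-1}(2T_\e[q,f]+\vartheta q)$ is compact for the norm $\|\cdot\|_w$, because $\Gamma_\e$ is smooth and $m\to\infty$ at infinity. It depends continuously on $\lambda$. So \eqref{eq:eigen} is a Fredholm system of index zero for $(f,\kappa)$, and it is injective by Lemma \ref{lem:apriori} and \eqref{eq:kappa}. For $a=1$ it thus has a unique solution, which is continuous in $\lambda$. This solution satisfies
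\[
\|f\|_w+|\kappa|+|\vartheta-m'(z)|\le C\e,\qquad\int\varphi(y)\,df=\varphi'(0)+O(\e\|\varphi''\|_\infty).
\]

We now integrate \eqref{eq:eigen} against $\Psi$. By \eqref{eq:balance}, the function $2\int\Psi\,dT_\e[q,\delta_x]$ differs from $2\Psi(y/2)=r\Psi$ by a function whose first two derivatives are $O(\e^2)$. Also $\int\Psi\,dq=O(\e^2)$ and $\int\Psi\,de=1+O(\e)$, while $m+\alpha-(r-\sigma)$ is a constant of size $O(\e^2)$. Therefore
\[
\kappa=\lambda-\int\sigma\Psi\,df+O(\e^2).
\]
On $B$, the equations for $f$ and $q$ give
\[
f=\frac\vartheta\lambda\,q+\frac{2T_\e[q,f]-\lambda^{-1}\vartheta\,T_\e[q]}{\lambda+m+\alpha}.
\]
By \eqref{eq:few} and \eqref{eq:fB}, the last term has total variation $O(\e^2)$ on $B$. With \eqref{eq:balance}, we arrive at
\[
\kappa=\lambda-\frac{\e^2m'(b)^2}\lambda+O(\e^2).
\]
By continuity, $\kappa$ vanishes at some $\lambda=\e|m'(b)|+O(\e^2)$. Together with Proposition \ref{prop:gauss}, this completes the proof of Theorem \ref{thm:gates}.\qed

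\appendix
\section{Cauchy theory for measure solutions}\label{app}

\begin{lemma}\label{lem:cauchy}
Assume \eqref{H1}. For each $\e\in[0,1]$ and each probability measure $q_0$, equation \eqref{eq:q} has a unique solution in the sense of \eqref{eq:duhamel} which is continuous in total variation and has $\bar m\in L^1_{\rm loc}([0,\infty))$. Moments which are finite initially remain locally bounded. For all $k\ge1$ and $0<h\le\min(1,t)$,
\begin{equation}\label{eq:moments}
\int(1+|x|)^k\,dq_t\le C_k\,h^{-k/2}e^{I(t-h,t)} .
\end{equation}
The measure $q_t$ depends continuously on $(t,\e,q_0)$ for the weak topology, and so do its moments for $t>0$.
\end{lemma}

\begin{proof}
The measure $u_t=e^{-I(0,t)}q_t$ must solve
\[
u_t=e^{-tm}q_0+\int_0^te^{-(t-s)m}\,\frac{T_\e[u_s]}{u_s(\R^d)}\,ds .
\]
The map $u\mapsto T_\e[u]/u(\R^d)$ is $3$-Lipschitz in total variation on nonnegative measures. Picard iteration therefore gives a unique global solution, as in \cite{FT}. By Tonelli's theorem,
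\[
u_t(\R^d)+\int_0^t\!\!\int m\,du_s\,ds=1+\int_0^tu_s(\R^d)\,ds .
\]
Hence $q_t=u_t/u_t(\R^d)$ has $\bar m\in L^1_{\rm loc}$, and $u_t(\R^d)=e^{-I(0,t)}$. This proves existence and uniqueness.

Let $V=\min((1+|x|)^k,A)$ with $A\ge1$, and let $v=\int V\,dq_t$. We have
\[
V\Big(\frac{y+y'}2+\xi\Big)\le(1+|\xi|)^k\big(V(y)+V(y')\big),\qquad1+m\ge c\,V^{2/k}.
\]
By Jensen's inequality, $\dot v\le(C_k+\bar m)v-c\,v^{1+2/k}$, uniformly in $A$. This propagates the moments. It is also a linear inequality for $v^{-2/k}$, whose integration gives \eqref{eq:moments}.

Finally, let $\e_n\to\e$ and $q_0^n\rightharpoonup q_0$. On bounded time intervals, the equation above shows that the measures $u^n_t$ are tight and weakly equicontinuous in $t$. Every limit solves the same equation, so $u^n\to u$ by uniqueness. Thus $I^n\to I$ and $q^n_t\rightharpoonup q_t$, locally uniformly in $t$. The moments converge by \eqref{eq:moments}.
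\end{proof}

\end{document}
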